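# Necessary and sufficient conditions for weighted Gagliardo–Nirenberg inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Radon measures $\mu$ for which
$$\|D^tf\|_{L^r(\mu)}\le C\|uD^sf\|_p^\theta\|vf\|_q^{1-\theta},$$
where $u^p\in A_p$ and $v^q\in A_q$, for all $1<p,q<\infty$, $0<r<\infty$, $0\le t<s$ and $0<\theta\le1$. We do the same for Bessel derivatives. We deduce the exact exponent ranges for power weights and Japanese bracket weights, which answers a question of Duarte and Drumond Silva. For power weights we also go beyond the Muckenhoupt range.

## 1. Introduction

Let $D^z$ and $J^z$ be the Fourier multipliers on $\mathbb R^d$ with symbols $|\xi|^z$ and $\langle\xi\rangle^z=(1+|\xi|^2)^{z/2}$, and let $L$ denote $D$ or $J$. For a nonzero Radon measure $\mu$, let $C_*\le\infty$ be the best constant in
$$\|L^tf\|_{L^r(\mu)}\le C_*\|uL^sf\|_p^\theta\,\|vf\|_q^{1-\theta},\qquad f\in\mathcal S(\mathbb R^d).\tag{GN}$$
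Throughout, $1<p,q<\infty$, $0<r<\infty$, $0\le t<s$, $0<\theta\le1$, and
$$\sigma=\theta s-t,\qquad \frac1a=\frac\theta p+\frac{1-\theta}q,\qquad \frac1\rho=\frac1r-\frac1a .$$

The main examples have $d\mu=w^rdx$, with $(u,v,w)$ equal to $(|x|^\alpha,|x|^\beta,|x|^\gamma)$ or $(\langle x\rangle^\alpha,\langle x\rangle^\beta,\langle x\rangle^\gamma)$. For these we write
$$\delta=\theta\alpha+(1-\theta)\beta-\gamma,\qquad \delta_0=\max(0,d/\rho),\qquad \delta_1=\sigma+d/\rho,$$
$$A=\alpha+d/p-s,\qquad B=\beta+d/q.$$
The Muckenhoupt range is
$$-d/p<\alpha<d/p',\qquad -d/q<\beta<d/q',\qquad \gamma>-d/r.\tag{M}$$

### Previous results

Power weights with integer derivatives were treated by Caffarelli–Kohn–Nirenberg [CKN] and Lin [Li]. For fractional derivatives, Duarte and Drumond Silva [DS] proved (GN) under (M), $\sigma\ge0$ and $r\ge a$, provided $\delta=\delta_1\ge0$ for powers and $\delta\ge\delta_1\ge0$ for brackets. They also gave a sufficient condition for general weights, with $r\ge a$, $\sigma<d$ and $w^r\in A_\infty$. They left open whether, for powers, the restriction $r\ge a$ (their condition $\delta\le\theta s-t$) can be dropped when $A\ne B$, as in Lin's theorem.

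The linear case $\theta=1$ is well understood. There are testing conditions for $r\ge p$ [Sa, ARS], Wolff potential conditions for $r<p$ [COV], and cube conditions for $A_\infty$ weights [HS, MV].

For $\theta<1$, Maz'ya [Ma] treats integer-order gradients under capacitary or ball conditions on $\mu$. Pointwise inequalities [MS] give (GN) for $\sigma=0$, $r=a$, $w=u^\theta v^{1-\theta}$. More recently, Wang [Wa] obtained weak-type first-order inequalities, and Castro [Ca] obtained one-weight inequalities between first and second derivatives with explicit constants. I know of no previous characterization of (GN) for general weights and $\theta<1$.

### New results

Put $\mathbb I=\mathbb Z$ if $L=D$, and $\mathbb I=\mathbb N_0$ if $L=J$. Let $\mathcal D$ be the family of half-open dyadic cubes $Q$ of side $\ell_Q=2^{-j(Q)}$ with $j(Q)\in\mathbb I$. Our hypothesis on the weights is:

**(H)** $u^p\in A_p$ and $v^q\in A_q$. If $L=J$, this need only hold after multiplying $u$ and $v$ by some real powers of $\langle x\rangle$.

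Put $\omega=1/q-1/p$ and
$$U_Q=\ell_Q^{t-s}\|u\|_{L^p(Q)},\qquad V_Q=\ell_Q^{t}\|v\|_{L^q(Q)}.$$
For cubes with $\mu(Q)>0$, and for $\tau>0$, define
$$e_Q=\Big(\frac{\mu(Q)}{U_Q^\theta V_Q^{1-\theta}}\Big)^{a'},\qquad \lambda_Q=\frac{U_Q}{V_Q}\,e_Q^{\omega},$$
$$\mathcal D_\tau=\{Q:\tau\le\lambda_Q<2\tau\},\qquad W_\tau=\sum_{Q\in\mathcal D_\tau}\frac{e_Q}{\mu(Q)}1_Q.$$
Thus $W_\tau$ is one slice of a dyadic Wolff potential. If $\theta=1$, we set instead $\omega=0$ and $\lambda_Q=1$, and also $\Lambda_Q=1$ in Theorem 2.

**Theorem 1.** *Assume (H), and let $\mu\ne0$ be any Radon measure.*

*(a) If $\sigma<0$, then $C_*=\infty$.*

*(b) If $\sigma=0$, then $C_*<\infty$ if and only if $r\le a$ and $d\mu=w^rdx$ with $wu^{-\theta}v^{\theta-1}\in L^\rho$.*

*(c) If $\sigma>0$ and $r\ge a$, then*
$$C_*\approx\sup_{\tau>0}\ \sup_{P\in\mathcal D,\ \mu(P)>0}\ \mu(P)^{-1/r'}\Big(\sum_{Q\in\mathcal D_\tau,\ Q\subseteq P}e_Q\Big)^{1/a'}.$$

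*(d) If $\sigma>0$ and $r<a$, put $b=\rho/a'$ and $\kappa=(b-1)\omega$. Then*
$$C_*^{\rho}\approx\sup_{\tau>0}\int_0^\infty\mu\big\{W_{\tau y^{-\kappa}}>y\big\}\,y^{b-1}\,dy .$$

*The implicit constants do not depend on $\mu$.*

For $\theta=1$, (c) and (d) are the familiar testing and Wolff conditions. For $\kappa\ne0$, the slice used in (d) changes with the height $y$.

Call a measure $\mu$ *regular* if $\mu(Q)\le C\mu(E)$ for all Borel sets $E\subseteq Q\in\mathcal D$ with $|E|\ge|Q|/4$. All $A_\infty$ weights are regular. When $L=J$, so are their products with powers of $\langle x\rangle$.

**Theorem 2.** *Assume (H) and $\sigma>0$, and let $\mu$ be regular. Put $m_Q=\mu(Q)^{1/r}U_Q^{-\theta}V_Q^{\theta-1}$. If $r\ge a$, then $C_*\approx\sup_Qm_Q$. If $r<a$, then*
$$C_*^\rho\approx\sup_{\tau>0}\sum_{\tau\le\Lambda_Q<2\tau}m_Q^\rho,\qquad\text{where }\ \Lambda_Q=\frac{U_Q}{V_Q}\,m_Q^{\rho\omega}.$$

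This contains the general-weight theorem of [DS]. Indeed, their two-weight hypotheses, the reverse Hölder inequality and Neugebauer's insertion theorem [Ne] provide weights $\tilde u\lesssim u$, $\tilde v\lesssim v$ that satisfy (H) and dominate their auxiliary weights. Their $A^\sigma_{a,r}$ condition and Hölder's inequality then give $\sup m_Q<\infty$ for $\tilde u,\tilde v$. In particular, their polynomial correction and the restriction $\sigma<d$ are unnecessary.

**Theorem 3.** *Assume (M) in the first three rows below. In the last row let $\alpha,\beta,\gamma$ be arbitrary real numbers. If $\sigma>0$, then (GN) holds if and only if the condition in the table and the endpoint rules below it hold.*

| $L$ | weights | condition |
|---|---|---|
| $D$ | powers | $\delta=\delta_1\ge0$ |
| $D$ | brackets | $\delta\ge\delta_1\ge0$ |
| $J$ | powers | $\delta_0\le\delta\le\delta_1$ |
| $J$ | brackets | $\delta\ge\delta_0$ and $\delta_1\ge0$ |

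*The endpoint rules apply only when $r<a$:*

- *in the first three rows, $\delta=\delta_1$ requires $\theta<1$ and $A\ne B$;*
- *in the last two rows, $\delta=\delta_0$ requires $\theta<1$ and $A+s\ne B$.*

*If $\sigma=0$, then (GN) holds for powers exactly when $r=a$ and $\delta=0$. It holds for brackets exactly when either $r=a$ and $\delta\ge0$, or $r<a$ and $\delta>\delta_0$. If $\sigma<0$, it fails.*

So the answer to the question of [DS] is yes for $t/s<\theta<1$, and no for $\theta=t/s$ and $\theta=1$.

**Theorem 4.** *For $L=D$ and power weights, Theorem 3 remains true with (M) replaced by*
$$-\frac dp<\alpha<s+\frac d{p'},\qquad \beta>-\frac dq,\qquad -\frac dr<\gamma<t+d-\frac dr,\tag{1}$$
*provided neither $\alpha-d/p'$ nor $\beta-d/q'$ belongs to $\mathbb N_0$.*

For $f\in\mathcal S$ and $z\ge0$ one has the standard bound $|D^zf(x)|\le C_f\langle x\rangle^{-d-z}$. Hence (1) makes all three norms finite on $\mathcal S$.

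Some exclusion of integer values is needed. For $d\ge3$, the inequality $\||x|^{d/2-2}f\|_2\lesssim\||x|^{d/2}D^2f\|_2$ fails on $f=|x|^{2-d}\eta(\varepsilon\log|x|)$, with $0\ne\eta\in C_c^\infty(\mathbb R)$, as $\varepsilon\to0$. We do not classify the excluded values, and we do not treat $p$ or $q$ in $\{1,\infty\}$.

**Method.** We characterize a multiplicative Hardy inequality on trees (§2) and show that it is equivalent to (GN) (§3). Slicing by a ratio of weights is an idea from Carlson-type inequalities [La]. The discretization is in the spirit of Frazier–Jawerth [FJ], and the principal-cube arguments are standard. The use of vanishing moments in §6 follows Strömberg–Wheeden [SW].

## 2. A multiplicative Hardy inequality on trees

All sequences are nonnegative. Write
$$Tc=\sum_Qc_Q1_Q,\qquad \mathcal N(c)=\|(U_Qc_Q)\|_{\ell^p}^\theta\,\|(V_Qc_Q)\|_{\ell^q}^{1-\theta}.$$

**Proposition 5.** *Let $\mathcal F$ be a countable family of sets of finite positive $\mu$-measure in a measure space, any two of them nested or disjoint. Let $U_Q,V_Q$ be arbitrary positive numbers. The best constant $C$ in*
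$$\|Tc\|_{L^r(\mu)}\le C\,\mathcal N(c)$$
*satisfies the formulas of Theorem 1(c) and (d), with $\mathcal F$ in place of $\mathcal D$. The implicit constants depend only on $p,q,r,\theta$.*

*Proof.* By monotone convergence we may assume that $\mathcal F$ is finite and nonempty. The case $\theta=1$ is the case $\theta=1/2$, $q=p$, $V=U$, so assume $\theta<1$.

Put $\bar e_Q=e_Q/\mu(Q)$. Then
$$U_Q\bar e_Q=e_Q^{1/p}\lambda_Q^{1-\theta},\qquad V_Q\bar e_Q=e_Q^{1/q}\lambda_Q^{-\theta},$$
as one checks by comparing the quotients and the $\theta$-geometric means of the two sides. Substituting $c_Q=\bar e_Qg_Q$ gives $\mathcal N(c)=X^\theta Y^{1-\theta}$, where
$$X^p=\sum_Qe_Q(\lambda_Q^{1-\theta}g_Q)^p,\qquad Y^q=\sum_Qe_Q(\lambda_Q^{-\theta}g_Q)^q.$$

**The case $r<a$.** Let $K\in(0,\infty)$ be the supremum in (d). A change of variable gives
$$\int_0^\infty\mu\{W_{\tau y^{-\kappa}}>zy\}\,y^{b-1}dy\le z^{-b}K\qquad(\tau,z>0).\tag{2}$$
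We also have
$$\frac br=\kappa(1-\theta)+\frac bp+\frac1{p'}=-\kappa\theta+\frac bq+\frac1{q'},\tag{3}$$
since all three expressions equal $1+(b-1)/a$.

*Upper bound.* Normalize $c\neq0$ so that $\mathcal N(c)=K^{1/a}$. Then there is $\tau>0$ with $X=\tau^{1-\theta}K^{1/p}$ and $Y=\tau^{-\theta}K^{1/q}$. The function
$$S=\sum_Q\bar e_Q\Big[\big((\lambda_Q/\tau)^{1-\theta}g_Q\big)^p+\big((\lambda_Q/\tau)^{-\theta}g_Q\big)^q\Big]1_Q$$
satisfies $\int S\,d\mu=2K$.

Let $\varepsilon=\frac12\min(\theta,1-\theta)$. Fix $y>0$ and put $\tau_k=2^k\tau y^{-\kappa}$. The families $\mathcal F_{\tau_k}$, $k\in\mathbb Z$, partition $\mathcal F$. Let $T^{(k)}$ be the part of $Tc$ coming from $\mathcal F_{\tau_k}$. Suppose that a point $x$ satisfies
$$S(x)\le y^b,\qquad W_{\tau_k}(x)\le2^{\varepsilon|k|}y\quad\text{for all }k.$$
Hölder's inequality and (3) give two bounds:
$$T^{(k)}(x)\le(2^ky^{-\kappa})^{\theta-1}S(x)^{1/p}\,W_{\tau_k}(x)^{1/p'}\le2^{-k(1-\theta)+\varepsilon|k|}y^{b/r},$$
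$$T^{(k)}(x)\le(2^{k+1}y^{-\kappa})^{\theta}S(x)^{1/q}\,W_{\tau_k}(x)^{1/q'}\le2^{1+k\theta+\varepsilon|k|}y^{b/r}.$$
Using the first for $k\ge0$ and the second for $k<0$, we get $Tc(x)\le C_1y^{b/r}$ with $C_1=C_1(\theta)$. Hence
$$\mu\{Tc>C_1y^{b/r}\}\le\mu\{S>y^b\}+\sum_k\mu\{W_{2^k\tau y^{-\kappa}}>2^{\varepsilon|k|}y\}.$$
Integrate against $y^{b-1}dy$ and use (2). This gives
$$\|Tc\|_{L^r(\mu)}^r\lesssim K+\sum_k2^{-\varepsilon b|k|}K\lesssim K.$$
Thus $C\lesssim K^{1/r-1/a}=K^{1/\rho}$.

*Lower bound.* Fix $\tau$, and let
$$\Omega_y=\{W_{\tau y^{-\kappa}}>y\},\qquad \Omega_y'=\{W_{\tau y^{-\kappa}}>y/2\}.$$
For $Q\in\mathcal F_{\tau y^{-\kappa}}$, let $H_Q$ be the sum of $\bar e_R$ over all $R\supseteq Q$ in that family. As $Q$ runs over the members containing $x$, the intervals $(H_Q-\bar e_Q,H_Q]$ partition $(0,W_{\tau y^{-\kappa}}(x)]$.

Let $\eta_Q^y$ be the proportion of the interval $(H_Q-\bar e_Q,H_Q]$ that lies in $(y/2,y]$. Put $\eta^y_Q=0$ for $Q\notin\mathcal F_{\tau y^{-\kappa}}$. Then
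$$\frac y2\,1_{\Omega_y}\le\sum_Q\eta_Q^y\bar e_Q1_Q\le\frac y2\,1_{\Omega_y'},\qquad\text{so}\qquad\sum_Q\eta_Q^ye_Q\le y\,\mu(\Omega_y').\tag{4}$$

Fix $z\in[1,2)$ and let $y$ range over $z2^{\mathbb Z}$. Put
$$g_Q=\sup_yy^{b/r-1}\eta_Q^y,\qquad I(z)=\sum_yy^b\mu(\Omega_y),\qquad I'(z)=\sum_yy^b\mu(\Omega_y')<\infty.$$
Bound the supremum by a sum in $X^p$ and $Y^q$. Since $0\le\eta^y_Q\le1$, (3) and (4) give
$$X^p\lesssim\tau^{(1-\theta)p}I'(z),\qquad Y^q\lesssim\tau^{-\theta q}I'(z).$$
Hence $\mathcal N(c)\lesssim I'(z)^{1/a}$.

By (4), $Tc\ge\frac12y^{b/r}$ on $\Omega_y$. Summing a geometric series yields $\sum_yy^b1_{\Omega_y}\lesssim(Tc)^r$. Therefore $I(z)\lesssim C^rI'(z)^{r/a}$. Integrate against $dz/z$ on $[1,2)$, and use Jensen's inequality and (2):
$$\int_0^\infty\mu(\Omega_y)\,y^{b-1}dy\lesssim C^rK^{r/a}.$$
Taking the supremum over $\tau$ gives $K^{1/\rho}\lesssim C$.

**The case $r\ge a$.** Let $K_1$ be the supremum in (c). Take $g$ to be the indicator of $\{Q\in\mathcal F_\tau:Q\subseteq P\}$, and put $E=\sum g_Qe_Q$. Then
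$$E=\int_PTc\,d\mu\lesssim C\mu(P)^{1/r'}E^{1/a}.$$
So $K_1\lesssim C$.

Conversely, $e_Q$ and $\lambda_Q$ do not depend on $r$. Apply the case already proved, with exponent $1$ in place of $r$, to $\{Q:Q\subseteq P\}$. In that case $b=1$ and $\kappa=0$, and we obtain
$$\sum_{Q\subseteq P}c_Q\mu(Q)\lesssim K_1\mu(P)^{1/r'}\mathcal N(c)\quad\text{for all }c.\tag{5}$$

Let $h\ge0$ with $\|h\|_{L^{r'}(\mu)}=1$, and write $h_Q$ for its $\mu$-average on $Q$. Select the maximal members of $\mathcal F$. Inside each selected $P$, select the maximal $Q$ with $h_Q>2h_P$, and continue. The sets chosen at each step cover at most half of $P$ in measure. So the martingale maximal theorem gives $\sum_Ph_P^{r'}\mu(P)\lesssim1$, where the sum is over selected sets.

Let $c^P$ be the restriction of $c$ to those $Q$ whose smallest selected superset is $P$. By (5), Hölder's inequality and $r\ge a$,
$$\int h\,Tc\,d\mu\lesssim K_1\sum_Ph_P\,\mu(P)^{1/r'}\mathcal N(c^P)\lesssim K_1\Big(\sum_P\mathcal N(c^P)^a\Big)^{1/a}\le K_1\mathcal N(c).$$
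Thus $C\lesssim K_1$. ∎

**Corollary 6.** *The best constant in $\big(\sum_Qc_Q^r\mu(Q)\big)^{1/r}\le C\mathcal N(c)$ satisfies the formulas of Theorem 2.*

*Proof.* For $r\ge a$, use Hölder's inequality and $\ell^a\subset\ell^r$, and test on one-term sequences.

For $r<a$, apply Proposition 5 to disjoint sets with masses $\mu(Q)$. We have $\mu(Q)\bar e_Q^{\,b}=m_Q^\rho$ and $\lambda_Q\bar e_Q^{\,\kappa}=\Lambda_Q$. Put $\Sigma(\tau)=\sum_{\tau\le\Lambda_Q<2\tau}m_Q^\rho$. Substituting $y=\bar e_Qz$ in the contribution of each $Q$ turns the integral in (d) into
$$\int_0^1\Sigma(\tau z^{-\kappa})\,z^{b-1}dz.$$
This is at most $b^{-1}\sup\Sigma$. The reverse bound for the supremum over $\tau$ follows because $\Sigma(\tau)\le\sum_{i=-1}^1\Sigma(2^i\tau z^{-\kappa})$ whenever $\frac12\le z^{-\kappa}\le2$. ∎

## 3. Reduction to the tree when $\sigma>0$

Call a sequence on $\mathcal D$ *sparse* if its support is finite and the cubes $Q$ in the support contain pairwise disjoint Borel sets $E_Q$ with $|E_Q|\ge|Q|/2$.

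Suppose $\mu$ is regular, and let $h_Q$ denote $\mu$-averages. On such a family of cubes, $\mu(Q)\lesssim\mu(E_Q)$. So the dyadic maximal theorem gives
$$\sum_Q|h_Q|^z\mu(Q)\lesssim\|h\|_{L^z(\mu)}^z\qquad(1<z<\infty).\tag{6}$$

**Lemma 7.** *If $\mu$ is regular and $c$ is sparse, then $\|Tc\|_{L^r(\mu)}^r\approx\sum_Qc_Q^r\mu(Q)$.*

*Proof.* The lower bound follows by integrating over the sets $E_Q$. The upper bound is trivial for $r\le1$. For $r>1$ it follows from $\int h\,Tc\,d\mu=\sum c_Qh_Q\mu(Q)$, Hölder's inequality and (6). ∎

For $\nu>0$ define
$$T_\nu c=\Big(\sum_Qc_Q^\nu1_Q\Big)^{1/\nu},\qquad F_c=\sup_Q\ell_Q^{t-s}c_Q1_Q,\qquad G_c=\sup_Q\ell_Q^{t}c_Q1_Q.$$

**Lemma 8.** *Let $\sigma>0$, let $u,v>0$ a.e. with $u^pdx$ and $v^qdx$ regular, and let $\mu$ be arbitrary. Suppose $\|T_\nu c\|_{L^r(\mu)}\le C_0\mathcal N(c)$ for all sparse $c$. Then, for every $c$,*
$$\|T_\nu c\|_{L^r(\mu)}\lesssim C_0\|uF_c\|_p^\theta\|vG_c\|_q^{1-\theta}\le C_0\,\mathcal N(c).$$

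*Proof.* The second inequality follows by bounding suprema by sums.

For the first, we may assume that $c$ has finite support $\mathcal F$. Write $F=F_c$ and $G=G_c$. Let $F_P$ be the $u^pdx$-average of $F$ on $P$, and let $G_P$ be the $v^qdx$-average of $G$. Take $H$ larger than both regularity constants. By Chebyshev's inequality and regularity, each of $P\cap\{F>HF_P\}$ and $P\cap\{G>HG_P\}$ has Lebesgue measure less than $|P|/4$.

Select the maximal cubes of $\mathcal F$. Inside each selected $P$, select the maximal $Q\in\mathcal F$ with $\inf_QF>HF_P$ or $\inf_QG>HG_P$, and continue. These cubes cover at most half of $P$. Hence, for each $k\ge0$, the sequence
$$c_P^k=H\min\big\{(2^{-k}\ell_P)^{s-t}F_P,\ (2^{-k}\ell_P)^{-t}G_P\big\},$$
supported on the selected cubes, is sparse.

If $P$ is the smallest selected cube containing $Q\in\mathcal F$ and $\ell_Q=2^{-k}\ell_P$, then $c_Q\le c_P^k$. Cubes of equal size are disjoint, so
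$$(T_\nu c)^\nu\le\sum_{k\ge0}(T_\nu c^k)^\nu.$$
By (6), applied to $u^pdx$ and to $v^qdx$,
$$\mathcal N(c^k)\lesssim\big(2^{-k(s-t)}\|uF\|_p\big)^\theta\big(2^{kt}\|vG\|_q\big)^{1-\theta}=2^{-k\sigma}\|uF\|_p^\theta\|vG\|_q^{1-\theta}.$$
Apply the hypothesis to each $c^k$. Then sum the geometric series, using the triangle inequality in $L^{r/\nu}(\mu)$, or the subadditivity of the power $r/\nu$ when $r<\nu$. ∎

### Littlewood–Paley estimates

Fix a real radial $\chi\in C_c^\infty(\{|\xi|<2\})$ with $\chi=1$ on $|\xi|\le1$. Let $\Delta_j$ have symbol $\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)$. When $L=J$, let $\Delta_0$ have symbol $\chi$ instead, and put $\Delta_j=0$ for $j<0$. For a fixed large $N$ define
$$\mathcal Mh(x)=\sup_{j\in\mathbb I}2^{jd}\int(1+2^j|x-y|)^{-N}|h(y)|\,dy.$$

We have $\mathcal Mh\lesssim Mh$, where $M$ is the Hardy–Littlewood maximal operator. When $L=J$, Peetre's inequality also gives $\langle x\rangle^n\mathcal Mh\lesssim M(\langle\cdot\rangle^nh)$ for $|n|<N-d$. By (H) and Muckenhoupt's theorem, $\mathcal M$ is therefore bounded in each of the norms $\|uh\|_p$, $\|h/u\|_{p'}$, $\|vh\|_q$ and $\|h/v\|_{q'}$.

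For real $z$, the kernel of $L^z\Delta_j$ is $2^{j(z+d)}k_j(2^j\cdot)$, where the $k_j$ are even and bounded in $\mathcal S$. Hence, for bounded $h$,
$$|L^z\Delta_jh(y)|\lesssim2^{jz}(1+2^j|x-y|)^N\mathcal Mh(x).\tag{7}$$

For $f\in\mathcal S$ put $c_Q(f)=\sup_Q|\Delta_{j(Q)}L^tf|$. Let $F_f$ and $G_f$ be the functions $F_c$ and $G_c$ for this sequence. The Fourier transform of $L^tf$ is integrable, so $L^tf=\sum_j\Delta_jL^tf$ at every point. Thus
$$|L^tf|\le Tc(f)\quad\text{everywhere}.\tag{8}$$
By (7), $F_f\lesssim\mathcal M(L^sf)$ and $G_f\lesssim\mathcal Mf$. So under (H),
$$\|uF_f\|_p\lesssim\|uL^sf\|_p,\qquad \|vG_f\|_q\lesssim\|vf\|_q.\tag{9}$$

### Proof of Theorem 1(c), (d) and of Theorem 2

Let $C_0$ be the best constant in $\|Tc\|_{L^r(\mu)}\le C_0\mathcal N(c)$ over sparse $c$. By (8), Lemma 8 and (9), $C_*\lesssim C_0$.

For the converse, fix $\phi\in\mathcal S$ with $\phi\ge1_{[0,1]^d}$ and $\hat\phi$ supported in the unit ball. Let $x_Q$ be the lower corner of $Q$, and put $\phi_Q(x)=\phi((x-x_Q)/\ell_Q)$. Given a sparse $c$, define
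$$f_k=\sum_Qc_Q\,L^{-t}\Delta_{j(Q)-k}\phi_Q\in\mathcal S\qquad(k\ge0).$$
At every point,
$$Tc\le\sum_Qc_Q\phi_Q=\sum_{k\ge0}L^tf_k.\tag{10}$$
For bounded compactly supported $h$, symmetry of the kernel and (7) give
$$\Big|\int h\,L^z\Delta_{j(Q)-k}\phi_Q\Big|=\Big|\int\phi_Q\,L^z\Delta_{j(Q)-k}h\Big|\lesssim(2^k\ell_Q)^{-z}|Q|\inf_Q\mathcal Mh.$$
Take $z=s-t$. Duality, the boundedness of $\mathcal M$ and Lemma 7 for the measure $u^pdx$ give
$$\|uL^sf_k\|_p\lesssim2^{-k(s-t)}\Big\|u\sum_Q\ell_Q^{t-s}c_Q1_Q\Big\|_p\lesssim2^{-k(s-t)}\|(U_Qc_Q)\|_{\ell^p}.$$
Taking $z=-t$ gives in the same way $\|vf_k\|_q\lesssim2^{kt}\|(V_Qc_Q)\|_{\ell^q}$.

Now apply (GN) to each $f_k$ separately:
$$\|L^tf_k\|_{L^r(\mu)}\lesssim C_*2^{-k\sigma}\mathcal N(c).$$
Summing in (10) gives $C_0\lesssim C_*$.

By Lemma 8 with $\nu=1$, $C_0$ is comparable to the best constant over all sequences. Cubes with $\mu(Q)=0$ can be discarded, so Proposition 5 proves (c) and (d).

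If $\mu$ is regular, Lemma 7 lets us replace $T$ by $T_r$ in the definition of $C_0$. Lemma 8 with $\nu=r$ and Corollary 6 then prove Theorem 2. ∎

## 4. Proof of Theorem 1(a) and (b)

**Sufficiency in (b).** Here $0<t<s$ and $\theta=t/s$. As in [MS], (8) gives
$$|L^tf|\le\sum_{j\in\mathbb Z}\min\big(2^{-j(s-t)}F_f,\,2^{jt}G_f\big)\lesssim F_f^\theta G_f^{1-\theta}.\tag{11}$$
Hölder's inequality and (9) give (GN).

**Necessity.** This part uses only that $0<u,v<\infty$ a.e. and that the norms $\|uh\|_p$ and $\|vh\|_q$ are continuous on $\mathcal S$. Both properties follow from (H). Assume $C_*<\infty$.

Let $h_1,\dots,h_n\in C_c^\infty$ be nonnegative with disjoint supports, and let $\zeta_1,\dots,\zeta_n>0$. Define $h_{l,R}$ by $\hat h_{l,R}=\chi(\cdot/\sqrt R)\,\hat h_l$. For every real $z$, as $R\to\infty$,
$$L^z\big(e^{2\pi iR\zeta_lx_1}h_{l,R}\big)=(R\zeta_l)^z\,e^{2\pi iR\zeta_lx_1}\big(h_l+o(1)\big),$$
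where $o(1)$ is in the topology of $\mathcal S$. Indeed, the translated and normalized symbol, multiplied by $\chi(\cdot/\sqrt R)$, tends to $1$ in $C^\infty_{\rm loc}$, and each of its derivatives is uniformly bounded.

Apply (GN) to $\sum_l(R\zeta_l)^{-t}e^{2\pi iR\zeta_lx_1}h_{l,R}$. Put $h=\sum h_l$, and let $\zeta=\zeta_l$ on $\operatorname{supp}h_l$. Fatou's lemma gives
$$\|h\|_{L^r(\mu)}\le C_*\Big(\lim_{R\to\infty}R^\sigma\Big)\|u\zeta^{s-t}h\|_p^\theta\,\|v\zeta^{-t}h\|_q^{1-\theta}.\tag{12}$$
If $\sigma<0$, this forces $\mu=0$, which proves (a).

Let $\sigma=0$. By dominated convergence, (12) holds when the $h_l$ are multiples of indicators of disjoint compact sets. By inner regularity, it holds for simple $h,\zeta$ with $h$ of bounded support. By uniform approximation and then monotone convergence, it holds for all finite Borel functions $h\ge0$ and $\zeta>0$.

Take Borel representatives of $u,v$ that are positive and finite everywhere. On $\{h>0\}$ choose $\zeta$ so that $(u\zeta^{s-t}h)^p=(v\zeta^{-t}h)^q$. Both sides then equal $(u^\theta v^{1-\theta}h)^a$, so
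$$\|h\|_{L^r(\mu)}\le C_*\|u^\theta v^{1-\theta}h\|_a.$$
Thus $d\mu=w^rdx$ for some $w$, and multiplication by the nonzero function $wu^{-\theta}v^{\theta-1}$ maps $L^a(\mathbb R^d)$ to $L^r(\mathbb R^d)$. By the converse of Hölder's inequality, $r\le a$ and this function lies in $L^\rho$. ∎

## 5. Proof of Theorem 3

The cases $\sigma\le0$ follow directly from Theorem 1. Let $\sigma>0$. Theorem 2 applies in all four rows.

Put $R_Q=\max(\ell_Q,|x_Q|)$ for powers, and $R_Q=\max(1,\ell_Q,|x_Q|)$ for brackets. Then
$$\|u\|_{L^p(Q)}\approx\ell_Q^{d/p}R_Q^\alpha,$$
and likewise for $v$ and $w$. This uses only the lower bounds in (M), and no restriction at all in the last row.

Write $\ell_Q=2^i$ and $2^j\le R_Q<2^{j+1}$. The pairs $(i,j)$ that occur are the lattice points of a cone $\Gamma$. Each pair corresponds to $\approx2^{d(j-i)}$ cubes.

| row | $\Gamma$ | generators |
|---|---|---|
| 1 | $j\ge i$ | $(1,1),\ (-1,-1),\ (-1,0)$ |
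| 2 | $j\ge i,\ j\ge0$ | $(1,1),\ (-1,0)$ |
| 3 | $j\ge i,\ i\le0$ | $(-1,-1),\ (0,1)$ |
| 4 | $i\le0\le j$ | $(-1,0),\ (0,1)$ |

We have $m_Q\approx2^{\delta_1i-\delta j}$. Put
$$\varphi(i,j)=(\delta_1-\delta_0)\,i-(\delta-\delta_0)\,j.$$
Evaluating at the generators shows that the table in Theorem 3 says exactly that $\varphi\le0$ on $\Gamma$. If $r\ge a$, then $m_Q\approx2^{\varphi(i,j)}$, and the proof is complete.

Let $r<a$. Then $\Lambda_Q\approx2^{\psi(i,j)}$, where $\psi=0$ if $\theta=1$, and otherwise
$$\psi(i,j)=(\rho\sigma\omega-s)\,i+(\alpha-\beta-\rho\delta\omega)\,j.$$
The criterion of Theorem 2 becomes
$$\sup_{k\in\mathbb R}\ \sum_{(i,j)\in\Gamma\cap\mathbb Z^2,\ |\psi(i,j)-k|\le1}2^{\rho\varphi(i,j)}<\infty.\tag{13}$$
Single terms show that (13) requires $\varphi\le0$ on $\Gamma$, so assume this. If $\varphi<0$ at every generator, the sum over all of $\Gamma\cap\mathbb Z^2$ converges.

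Otherwise $\varphi(\mathbf e)=0$ for some generator $\mathbf e$. Since $\varphi(-1,0)=-\sigma<0$, this generator is $\pm(1,1)$ or $(0,1)$. On the lattice lines parallel to $\mathbf e$ that meet $\Gamma$, the function $\varphi$ takes the constant values $0,-\sigma,-2\sigma,\dots$

- If $\psi(\mathbf e)\ne0$, each line contributes boundedly many terms, and (13) holds.
- If $\psi(\mathbf e)=0$, the multiples of $\mathbf e$ contribute infinitely many terms equal to $1$, and (13) fails.

Finally, $\varphi(1,1)=0$ means $\delta=\delta_1$, and then $\psi(1,1)=A-B$ if $\theta<1$. Similarly, $\varphi(0,1)=0$ means $\delta=\delta_0$, and then $\psi(0,1)=A+s-B$ if $\theta<1$. These are the endpoint rules. ∎

## 6. Proof of Theorem 4

Here $L=D$ and the weights are powers. The following lemma replaces Muckenhoupt's theorem; compare [SW].

**Lemma 9.** *Let $\alpha>-d/p$ with $\alpha-d/p'\notin\mathbb N_0$, and let $z\in\mathbb R$. Let $h$ be bounded, with $|x|^\alpha h\in L^p$. Suppose that all moments of $h$ of order less than $\alpha-d/p'$ vanish. Then*
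$$h^*=\sup_Q\Big(\ell_Q^z\sup_Q|D^z\Delta_{j(Q)}h|\Big)1_Q$$
*satisfies $\||x|^\alpha h^*\|_p\lesssim\||x|^\alpha h\|_p$.*

*Proof.* If $\alpha<d/p'$, use (7). Otherwise $n<\alpha-d/p'<n+1$ for some $n\in\mathbb N_0$. The moments of order at most $n$ converge absolutely by Hölder's inequality.

For $x,x'\in Q$ and $j=j(Q)$ we can write $\ell_Q^zD^z\Delta_jh(x')=\int\Phi h$, where
$$|\nabla^i\Phi(y)|\lesssim2^{j(d+i)}(1+2^j|x-y|)^{-d-i-1}\le|x-y|^{-d-i}.$$
Subtract from $\Phi$ its Taylor polynomial of degree $n$ at $0$; this does not change the integral. Use Taylor's estimate on $|y|\le|x|/2$. On $|y|>|x|/2$, estimate $\Phi$ and the polynomial separately. This gives
$$h^*(x)\lesssim|x|^{-\alpha}M(|\cdot|^\alpha h)(x)+|x|^{-d-n-1}\!\!\int_{|y|\le|x|/2}\!\!|y|^{n+1}|h|\,dy+|x|^{-d-n}\!\!\int_{|y|>|x|/2}\!\!|y|^n|h|\,dy.$$
The maximal theorem bounds the first term. Hardy's inequalities bound the other two, because $\alpha-n-1<d/p'<\alpha-n$. ∎

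**Sufficiency.** Assume the conditions stated in Theorem 3. The three weights $u^p,v^q,w^r$ are still in $A_\infty$, and the computation of §5 remains valid. For $\sigma>0$, Corollary 6, Lemmas 7 and 8, and (8) therefore give
$$\|wD^tf\|_r\lesssim\|uF_f\|_p^\theta\|vG_f\|_q^{1-\theta}.\tag{14}$$
For $\sigma=0$, (14) follows from (11).

Let $n\in\mathbb N_0$ with $n<\alpha-d/p'$, so that $n<s$. The Fourier transform of $D^sf$ is $C^n$ and is $O(|\xi|^s)$ at the origin. Hence the moments of $D^sf$ of order $n$ vanish. Lemma 9 with $z=t-s$ gives $\|uF_f\|_p\lesssim\|uD^sf\|_p$.

Next apply Lemma 9 to $f$, with exponents $q,\beta$ and $z=t$. Together with (14), this proves (GN) for all $f$ whose moments of order less than $\beta-d/q'$ vanish. In particular, we are done if $\beta<d/q'$.

Let $\beta>d/q'$, so that $A<d<B$. The inequality is dilation invariant because $\delta=\delta_1$. Since $A\ne B$, we can dilate $f\neq0$ and multiply it by a constant so that
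$$\|uD^sf\|_p=\|vf\|_q=1.$$

We claim that $\|f\|_{L^1(B_1)}\lesssim1$, where $B_1$ is the unit ball. Lemma 9 with $h=D^sf$ and $z=-s$ gives
$$\big\|(|x|+2^{-j})^\alpha\Delta_jf\big\|_p\lesssim2^{-js}\qquad(j\in\mathbb Z).$$
By Hölder's inequality,
$$\|\Delta_jf\|_{L^1(B_1)}\lesssim2^{-js}\big\|(|x|+2^{-j})^{-\alpha}\big\|_{L^{p'}(B_1)}.$$
For $j\ge0$ the right side is $O\big(2^{-js}(1+2^{j(\alpha-d/p')})\big)$. Since $\alpha-d/p'<s$, these bounds are summable over $j>j_0$ for any fixed $j_0$.

The remainder $f-\sum_{j>j_0}\Delta_jf$ is bounded pointwise by $C2^{j_0d}\|f\|_1$. Also $\|f\|_1\le\|f\|_{L^1(B_1)}+C$, because $\beta>d/q'$. Hence
$$\|f\|_{L^1(B_1)}\le C(j_0)+C2^{j_0d}\|f\|_{L^1(B_1)}.$$
Choosing $j_0$ sufficiently negative proves the claim.

By the claim and Hölder's inequality, the moments $\int x^{\mathbf k}f$ with $|\mathbf k|<\beta-d/q'$ are all $O(1)$. Fix $g_{\mathbf k}\in C_c^\infty$ dual to these finitely many monomials, and put
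$$f_0=f-\sum_{\mathbf k}\Big(\int x^{\mathbf k}f\Big)g_{\mathbf k}.$$
By (1), all three norms of each $g_{\mathbf k}$ are finite. So $\|uD^sf_0\|_p+\|vf_0\|_q\lesssim1$. Since $f_0$ has the required vanishing moments, $\|wD^tf_0\|_r\lesssim1$. Therefore $\|wD^tf\|_r\lesssim1$, which is (GN).

**Necessity.** For $\sigma\le0$, the necessity proof of §4 applies unchanged. Let $\sigma>0$, and take $g\ne0$ with $\hat g\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Dilating $g$ gives $\delta=\delta_1$. Translating $g$ to infinity gives $\delta\ge0$.

If $\theta=1$ or $A=B$, the map $g\mapsto\varepsilon^Ag(\varepsilon\,\cdot)$ preserves each norm that occurs with a positive exponent in (GN). Apply (GN) to $\sum_{l=1}^n\varepsilon^{lA}g(\varepsilon^lx)$. As $\varepsilon\to0$, the summands concentrate on disjoint annuli in each of these norms. In the limit we get $n^{1/r}\lesssim n^{1/a}$ for all $n$, so $r\ge a$. ∎
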